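\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\HY}{\mathbb{HY}}
\newcommand{\m}{\mathsf m}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\pos}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Exponential functionals of inhomogeneous walks]{Exponential functionals of inhomogeneous random walks and the half-space limit of stationary measures on a strip}
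\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider geometric last passage percolation and the log-gamma polymer on a strip, with arbitrary inhomogeneous bulk parameters and in every phase. We find a necessary and sufficient condition for the stationary measures along all down-right paths to converge to the half-space ones predicted by the phase diagram. The same condition characterizes when the associated exponential functionals have asymptotics of Hariya--Yor type. We also prove a total variation bound with absolute constants. For the KPZ equation on $[0,L]$ observed on $[0,x]$, it reads $10x/(L-5)$ for all boundary parameters. The proofs represent the discrete measures as continuous-time processes sampled at sums of independent exponential times.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preface}
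Geometric last passage percolation (GLPP) and the log-gamma polymer are among the few growth models whose stationary states are known in the presence of walls. On a strip, these states come from two random walks tilted by a power of an exponential functional \cite{BCY}. In half-space, a one-parameter family was constructed in \cite{BC}. For the KPZ equation, it was observed in \cite{BLD} that a theorem of Hariya and Yor \cite{HY} leads from the first kind of measure to the second as the interval grows.

The discrete limit is known when all bulk parameters are equal and the height is read along a row. Bryc and Weso{\l}owski \cite{BW} proved it for the log-gamma polymer. Ouyang \cite{O} proved it for both models and both walks jointly, together with exact asymptotics of the partition function in each phase. The extension to general down-right paths was raised in \cite{B}, and \cite{O} raises it for inhomogeneous parameters as well.

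This paper settles the general case. The convergence can fail, and we determine exactly when it holds (Theorem \ref{thm:criterion}). We also bound the error at finite width, uniformly in all parameters (Theorem \ref{thm:uniform}).

We treat the two models together through the following dictionary.
\[
\begin{array}{l|c|c}
 & \text{GLPP} & \text{log-gamma}\\ \hline
\text{state space }\bS & \ZZ_{\geq0} & \RR\\
\text{measure }\m(\dd x) & \text{counting} & e^{-e^{-x}}\dd x\\
p\oplus q & \max\{p,q\} & \log(e^p+e^q)\\
\gamma(\theta)=\int e^{-\theta x}\m(\dd x) & (1-e^{-\theta})^{-1} & \Gamma(\theta)\\
\Lambda(z) & 2\cosh z-2 & z^2\\
\text{index set }J & \{0\} & \ZZ_{\geq0}\\
\text{constant }c_0 & 0 & 5
\end{array}
\]
For $\theta>0$ let $\m_\theta(\dd x)=e^{-\theta x}\m(\dd x)/\gamma(\theta)$, and let $\m_0$ be the unit mass at $+\infty$. We write $\gamma(a\pm b)=\gamma(a+b)\gamma(a-b)$ and $\pos d=0\oplus d$. The boundary parameters are $u,v\in\RR$, and
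\[
w=\min\{0,u,v\}.
\]
The sets $\{u+v>0\}$ and $\{u+v<0\}$ are the fan region and the shock region. A \emph{label} is a number $\alpha>|w|$, that is, $\alpha,\alpha+u,\alpha+v>0$. The GLPP parameters of \cite{O} are $(a,r,s)=(e^{-\alpha},e^{-u},e^{-v})$.

\subsection{The Hariya--Yor theorem}
Let $D$ be the L\'evy process with $\EE e^{zD(t)}=e^{t\Lambda(z)}$. For GLPP it is a continuous-time simple random walk, and we set $M(t)=\max_{s\leq t}D(s)$. For the polymer it is a Brownian motion of variance $2$, and we set $M(t)=\log\int_0^te^{D(s)}\dd s$. Put $R=M-D$ and
\[
Z^{u,v}(t)=\EE\big[e^{-uM(t)-vR(t)}\big],\qquad W(t)=W^{u,v}(t)=e^{-t\Lambda(w)}Z^{u,v}(t).
\]
Time reversal exchanges $M(t)$ and $R(t)$, so these functions are symmetric in $u,v$. For $(u,v)\neq(0,0)$,
\begin{equation}\label{eq:Wasymp}
W(t)\sim C\,t^{\chi}\qquad(t\to\infty),
\end{equation}
where $\chi$ and $C$ are symmetric in $u,v$ and are given for $v\leq u$ by
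\[
(\chi,C)=
\begin{cases}
\big(-\frac32,\ \frac{\gamma(u)^2\gamma(v)^2}{2\sqrt\pi\,\gamma(u+v)}\big), & v>0,\\[3pt]
\big(-\frac12,\ \gamma(u)/\sqrt\pi\big), & v=0<u,\\[3pt]
\big(0,\ \gamma(u-v)/\gamma(-2v)\big), & v<\min\{0,u\},\\[3pt]
\big(1,\ \Lambda'(-u)/\gamma(-2u)\big), & v=u<0.
\end{cases}
\]
The Brownian case is contained in \cite[Theorem 2.2]{HY}. Lemma \ref{lem:W} gives a short proof of both cases.

For $\rho\in\bS\cup\{-\infty\}$ define
\begin{equation}\label{eq:N}
\sN(\rho)=\EE\big[e^{-(u+w)\pos{\rho-\eta}}\big],\qquad \eta\sim\m_{u-w}.
\end{equation}
Thus $\sN(-\infty)=1$, and $\sN\equiv1$ if $u=w$. Let $\sP_L$ be the law of $D$ on $[0,L]$ tilted by $e^{-uM(L)-vR(L)}/Z^{u,v}(L)$. Let $\sP^*$ be the law whose density on $[0,t]$, with respect to that of $D$, is $e^{-t\Lambda(w)-uD(t)}\sN(R(t))$.

In the Brownian case $\sP^*$ describes a $T$ transformed Brownian motion \cite{DMY}, and the Hariya--Yor theorem says that $\sP_L\Rightarrow\sP^*$ as $L\to\infty$. Let $B$ be an independent Brownian motion of variance $1/2$. Then $B-D/2$ is stationary for the open KPZ equation on $[0,L]$ under $\sP_L$ \cite{CK,BLD,DGR}, and for the half-line equation under $\sP^*$ \cite{BC}.

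\subsection{Stationary measures of the inhomogeneous models}

\subsubsection{The models}
Fix labels $(\alpha_i)_{i\in\ZZ}$. The half-space is $\{(n,m)\in\ZZ^2:m\leq n\}$. The strip of width $N\geq2$ is $\{m\leq n\leq m+N\}$, and its labels must be $N$-periodic. The weights $\omega_{n,m}$ are independent. Their law is $\m_{\alpha_m+u}$ if $n=m$, it is $\m_{\alpha_m+v}$ on the right wall of the strip, and it is $\m_{\alpha_n+\alpha_m}$ elsewhere. The height solves
\begin{equation}\label{eq:rec}
h(n,m)=\omega_{n,m}+\big(h(n-1,m)\oplus h(n,m-1)\big),
\end{equation}
where neighbours outside the domain are omitted.

A down-right path starts on the diagonal. It has $N$ steps on the strip and infinitely many in half-space. A right step ending in column $n$ has label $\alpha_n$, and a down step starting in row $m$ has label $\alpha_m$.

\subsubsection{The stationary measures}
Let $L_1,L_2$ be paths started at $0$, with increments $x_i,y_i\in\bS$ respectively. Set
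\[
D_k=L_2(k)-L_1(k),\qquad M_k=\bigoplus_{j=1}^k\big(L_2(j)-L_1(j-1)\big),\qquad R_k=M_k-D_k.
\]
For independent $x_i\sim\m_{\alpha_i+v}$ and $y_i\sim\m_{\alpha_i+u}$, the partition function is
\[
K_N(\rho)=\EE\Big[e^{(u+v)\left(L_2(N)-(\rho\oplus M_N)\right)}\Big],\qquad K_N=K_N(-\infty).
\]
For equal labels this is the partition function of \cite{O}, whose second affine parameter can be absorbed into $\rho$ and a prefactor. The two-layer strip measure $\PP_N$ is this product law tilted by $e^{(u+v)(L_2(N)-M_N)}/K_N$.

For the half-space, take independent $\hat x_i\sim\m_{\alpha_i-w}$, $\hat y_i\sim\m_{\alpha_i+w}$ and $\eta\sim\m_{u-w}$. Let $\HY$ be the law of the $T$ transformed pair
\begin{equation}\label{eq:T}
L_1(k)=\hat L_1(k)+\pos{\hat M_k-\eta},\qquad L_2(k)=\hat L_2(k)-\pos{\hat M_k-\eta},\qquad k\geq1.
\end{equation}

\begin{proposition}\label{prop:field}
On the strip there is a random solution $h_N$ of \eqref{eq:rec} with $h_N(0,0)=0$, unique in law, with the following property. Given a down-right path, sample $(x_j,y_j)$ from $\PP_N$ built on the labels of that path. Then the increments of $h_N$ along the path are jointly distributed as $x_j$ on right steps and $-y_j$ on down steps, and they are independent of the weights above the path. The same holds in half-space with $\HY$ in place of $\PP_N$, and defines a field $h_\infty$.
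\end{proposition}

These are the stationary states of \cite{BCY} and the inhomogeneous versions of those of \cite{BC}. We need them on all paths and for all $u,v$, so a direct proof is included in Section \ref{sec:T}.

\subsubsection{The results}
Put $q(x)=\Lambda(x)-\Lambda(w)$. With independent standard exponential variables $E_n$, associate to each label $\alpha$ a random time and its mean:
\[
\sigma_\alpha=\sum_{n\in J}\frac{E_n}{q(\alpha+n)},\qquad \tau(\alpha)=\sum_{n\in J}\frac1{q(\alpha+n)}.
\]
Let $T_k=\sigma_{\alpha_1}+\dots+\sigma_{\alpha_k}$, with independent summands, and $t_k=\EE T_k=\sum_{i\leq k}\tau(\alpha_i)$. Let $t_N^{(j)}$ be the sum $t_N$ with its $j$ largest terms deleted. Finally, set
\[
t_N^\star=\begin{cases}t_N^{(1)}&\text{if }u,v>0,\\ t_N&\text{otherwise,}\end{cases}
\qquad\qquad
\varrho(\alpha)=\frac{\gamma(\alpha\pm w)}{\gamma(\alpha+u)\gamma(\alpha+v)}.
\]

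\begin{theorem}\label{thm:criterion}
Fix $u,v$ with $u+v\neq0$, and labels $(\alpha_i)_{i\in\ZZ}$ for the half-space. Give the strip of width $N$ arbitrary $N$-periodic labels $(\alpha_i^N)$, subject only to the requirement that for each $i$ we have $\alpha^N_i=\alpha_i$ when $N$ is large. Build $K_N$, $\PP_N$, $T_N$ and $t_N^\star$ on $\alpha_1^N,\dots,\alpha_N^N$. As $N\to\infty$, the following are equivalent.
\begin{enumerate}
\item[(i)] $t_N^\star\to\infty$.
\item[(ii)] For every $\rho\in\bS\cup\{-\infty\}$,
\[
K_N(\rho)\sim C\,\sN(\rho)\,\EE\big[T_N^{\chi}\big]\prod_{i=1}^N\varrho(\alpha_i^N).
\]
\item[(iii)] $\PP_N\Rightarrow\HY$ in finite-dimensional distributions.
\item[(iv)] $h_N\Rightarrow h_\infty$ in finite-dimensional distributions.
\end{enumerate}
When they hold, the finite-dimensional distributions converge in total variation. The equivalence of {\rm(i)--(iii)} uses the requirement on the labels only for $i\geq1$.
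\end{theorem}

Statement (iv) is joint convergence along all down-right paths. The excluded case $u+v=0$ is trivial: there $K_N\equiv1$ and $\PP_N$ is a marginal of $\HY$ with the same labels.

\begin{corollary}\label{cor:series}
Let $I_N$ be intervals of $N$ integers increasing to $\ZZ$, and let the strip carry the periodic extension of $(\alpha_i)_{i\in I_N}$. For $u+v\neq0$, statements {\rm(ii)--(iv)} hold if and only if
\[
\sum_ie^{-\alpha_i}=\infty\quad\text{(GLPP)},\qquad\qquad\sum_i\frac1{\alpha_i}=\infty\quad\text{(log-gamma)}.
\]
The same criterion governs {\rm(ii)} and {\rm(iii)} for the first $N$ terms of a sequence $(\alpha_i)_{i\geq1}$.
\end{corollary}

The second theorem involves no limit, so all parameters may depend on $N$. We write $\|\PP-\PP'\|=\sup_A|\PP(A)-\PP'(A)|$, and $|_k$ denotes the marginal on the first $k$ steps of both layers.

\begin{theorem}\label{thm:uniform}
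Let $u,v\in\RR$, let $\alpha_1,\dots,\alpha_N$ be any labels, and let $1\leq k\leq N$.
\begin{enumerate}
\item[(a)] If $t_N^{(2)}>c_0$, then
\[
\big\|\PP_N|_k-\HY|_k\big\|\leq\frac{10\,t_k}{t_N^{(2)}-c_0}.
\]
\item[(b)] If $u+v\leq0$ and $t_N>c_0$, put $\varepsilon=t_k/(t_N-c_0)$. Then $\PP_N|_k\geq(1-\varepsilon)\HY|_k$. In particular $\|\PP_N|_k-\HY|_k\|\leq\varepsilon$.
\item[(c)] If $t_N^{(2)}>c_0$ and $\delta:=9\big(\sum_i\tau(\alpha_i)^2\big)^{1/2}/(t_N^{(2)}-c_0)<1$, then
\[
1-\delta\leq\frac{K_N}{W(t_N)\prod_{i=1}^N\varrho(\alpha_i)}\leq\frac1{1-\delta}.
\]
\end{enumerate}
\end{theorem}

For homogeneous GLPP the bounds in (a) and (b) are $10k/(N-2)$ and $k/N$, whatever $a,r,s$ are. In both models they also bound the distance between the two height fields on any triangle of side $k<N$ against the diagonal on which the labels agree; see the proof of Theorem \ref{thm:criterion}. The same argument makes the original Hariya--Yor theorem uniform.

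\begin{corollary}\label{cor:KPZ}
In the Brownian case, for all $u,v\in\RR$, $L>5$ and $0<x\leq L$,
\[
\big\|\sP_L|_{[0,x]}-\sP^*|_{[0,x]}\big\|\leq\frac{10x}{L-5}.
\]
The factor $10$ can be dropped if $u+v\leq0$.
\end{corollary}

We have not optimized the numbers $5$, $9$ and $10$, and we do not claim that the rate is sharp for each fixed $(u,v)$. As uniform statements, however, the order $t_k/t_N$ and the leading constant in (b) cannot be improved.

\begin{proposition}\label{prop:sharp}
Fix $u=v<0$ and $\alpha_0>|u|$. For labels $\alpha_i\geq\alpha_0$, uniformly in $1\leq k\leq N$ as $t_N\to\infty$,
\[
\big\|\PP_N|_k-\HY|_k\big\|=\frac{t_k}{t_N}+O\Big(\frac{\log t_N}{t_N}\Big).
\]
\end{proposition}

\begin{remark}
For $\chi\in\{0,1\}$ we have $\EE[T_N^\chi]=t_N^\chi$. For $\chi<0$, suppose that $t_N\to\infty$ and $\max_i\tau(\alpha_i^N)=o(t_N)$. Comparing Theorem \ref{thm:criterion}(ii) with Theorem \ref{thm:uniform}(c) then gives $\EE[T_N^\chi]\sim t_N^\chi$. For equal labels $t_N=N\tau(\alpha)$, and we recover the asymptotics of \cite{O} with their constants. Part (c) remains valid when $(u,v)$ approaches a phase boundary at any speed.
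\end{remark}

\subsection{Relation to previous work}
The closest results are those of \cite{BW,O}, which use Dufresne-type identities and the contour integrals of \cite{B}. We take from \cite{O} the two-layer $T$ transform and the affine extension of the partition function. Lemma \ref{lem:girsanov} is the Girsanov relation of \cite{O} for unequal labels, with a different proof. Exponential functionals of general walks with identically distributed increments are studied in \cite{Xu} and the references there. For the open ASEP, total variation approximations at fixed boundary rates are proved in \cite{NS,Y,SY}.

Several of our tools are classical. Lemma \ref{lem:split} is the beta-gamma (or memoryless) property behind the Burke theorem of \cite{S}. Its application to the pairs $(x_i,y_{i+1})$ appears in \cite{BW}. Bounding a density on one side to obtain an error of order $k/N$ is the method used for finite de Finetti theorems in \cite{DF}.

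For GLPP, the embedding in Proposition \ref{prop:embed} is the Wiener--Hopf factorization. For the polymer, it is a probabilistic form of the fact that the discrete kernel of \cite{B} and the Liouville heat kernel of \cite{BLD,BKWW} have the same eigenfunctions. We do not know of an earlier statement of this form. For $w=0$ and $\alpha\in\{1/2,1\}$, the laws of $\sigma_\alpha$ are, up to scale, those surveyed in \cite{BPY}.

\subsection{Outline and proof ideas}
Section \ref{sec:embed} shows that a step with label $\alpha$ is the process $D$ run for the time $\sigma_\alpha$. Hence $K_N$ equals $\EE W(T_N)$ up to an explicit product. A coupling then shows that the density of $\PP_N|_k$ with respect to $\HY|_k$ is a monotone function of $R_k$, with extreme value $\EE W(T_N-T_k)/\EE W(T_N)$.

Section \ref{sec:main} estimates this ratio. In the shock region, $W$ is a mixture of randomly delayed concave functions, and we use log-concavity. In the fan region, $W$ is completely monotone, and a likelihood ratio comparison reduces the problem to a strip of width at most three.

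\section{Two-layer measures as sampled continuous-time processes}\label{sec:embed}

\subsection{Two-layer $T$ transform and down-right paths}\label{sec:T}
Write $p\sqcap p'=p+p'-(p\oplus p')$. Then $p\sqcap p'\leq\min\{p,p'\}$ and $\pos d-\pos{-d}=d$.

\begin{lemma}\label{lem:split}
The map $(p,p')\mapsto(p\sqcap p',p-p')$ has inverse $(c,d)\mapsto(c+\pos d,c+\pos{-d})$. It sends $\m\otimes\m$ to the product of $\m$ with counting measure on $\ZZ$ (GLPP) or Lebesgue measure (log-gamma). If $p\sim\m_\theta$ and $p'\sim\m_{\theta'}$ are independent, then $p\sqcap p'\sim\m_{\theta+\theta'}$ and is independent of $p-p'$.
\end{lemma}

\begin{proof}
For GLPP the first two claims are clear. For the polymer, the Jacobian has modulus one and $e^{-p}+e^{-p'}=e^{-c}$. The last claim holds because $\theta p+\theta'p'-(\theta+\theta')c$ depends only on $d$.
\end{proof}

If $D',M'$ are the functionals of steps $k+1,\dots,n$, then
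\begin{equation}\label{eq:cut}
D_n=D_k+D',\qquad M_n=M_k\oplus(D_k+M'),\qquad R_n=(R_k\oplus M')-D'.
\end{equation}
We use the finite reference measure
\[
\sQ_k=\prod_{i=1}^k\frac{e^{-\alpha_i(x_i+y_i)}}{\gamma(\alpha_i\pm w)}\,\m(\dd x_i)\m(\dd y_i).
\]
By the definitions, $\PP_N$ is proportional to $e^{-uM_N-vR_N}\sQ_N$, and
\begin{equation}\label{eq:KQ}
K_N(\rho)=\prod_{i=1}^N\varrho(\alpha_i)\int e^{-uD_N-(u+v)((\rho\oplus M_N)-D_N)}\dd\sQ_N.
\end{equation}
The \emph{reversal} $(x_i,y_i)\mapsto(y_{N+1-i},x_{N+1-i})$ exchanges $M_N$ and $R_N$. It therefore acts on $\PP_N$ by exchanging $u,v$ and reversing the labels.

\begin{lemma}\label{lem:girsanov}
We have $\HY|_k=e^{-uD_k}\sN(R_k)\,\sQ_k$.
\end{lemma}

\begin{proof}
The law of $(\hat x_i,\hat y_i)_{i\leq k}$ is $e^{-w\hat D_k}\sQ_k$, which settles the case $u=w$. Let $u>w$ and $\eta_0=\eta$. Then \eqref{eq:T} is equivalent to
\[
y_i=\hat y_i\sqcap\eta_{i-1},\qquad x_i=\hat x_i+\pos{\hat y_i-\eta_{i-1}},\qquad\eta_i=\hat x_i+\pos{\eta_{i-1}-\hat y_i}.
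\]
Indeed, \eqref{eq:cut} gives $\pos{\hat M_k-\eta_0}=\pos{\hat y_1-\eta_0}+\pos{\hat M'-\eta_1}$, where $\hat M'$ refers to steps $2,\dots,k$, and we iterate.

By two applications of Lemma \ref{lem:split}, the map $(\hat x_i,\hat y_i,\eta_{i-1})\mapsto(x_i,y_i,\eta_i)$ preserves $\m^{\otimes3}$. It also satisfies
\[
x_i+y_i=\hat x_i+\hat y_i,\qquad\hat y_i=x_i+\eta_{i-1}-\eta_i,\qquad\eta_{i-1}=y_i+\pos{\eta_i-x_i}.
\]
Hence $\hat D_k=-D_k+2(\eta_0-\eta_k)$ and $\eta_0=M_k\oplus(D_k+\eta_k)$. It follows that
\[
-w\hat D_k-(u-w)\eta_0=-uD_k-(u-w)\eta_k-(u+w)\pos{R_k-\eta_k}.
\]
Integrating out $\eta_k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
Both $\PP_N$ and $\HY|_k$ have a density of the form $e^{-uM}\phi(R)$ with respect to $\prod_j\m_{\beta_j}^{\otimes2}$. Here $\beta_j$ are the labels along the path, and $M,R$ are the terminal values. We check the three ways in which \eqref{eq:rec} adds a vertex.

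\emph{Bulk.} A down step $(x,y)$ with label $\beta$ is followed by a right step $(x',y')$ with label $\beta'$, and the new weight is $\omega\sim\m_{\beta+\beta'}$. Replace them by a right step $(\tilde x,\tilde y)$ followed by a down step $(\tilde x',\tilde y')$, where
\begin{align*}
\tilde x&=\omega+\pos{x'-y},&\tilde y'&=\omega+\pos{y-x'},\\
\tilde y&=(y\sqcap x')+\pos{y'-x},&\tilde x'&=(y\sqcap x')+\pos{x-y'}.
\end{align*}
The first line is what \eqref{eq:rec} prescribes. Under the product measure, Lemma \ref{lem:split} shows that $\omega$, $x'-y$, $y\sqcap x'$ and $y'-x$ are independent. It then shows that the new steps have law $\m_{\beta'}^{\otimes2}\otimes\m_\beta^{\otimes2}$. The functionals $M,R$ of the two-step block are $y+\pos{y'-x}$ and $x'+\pos{x-y'}$, and the replacement preserves both. By \eqref{eq:cut} it preserves the density.

\emph{Left wall.} Neither $M-y_1$ nor $R$ depends on $y_1$. So $y_1\sim\m_{\beta_1+u}$ is independent of the other variables, and we may replace it by the new weight.

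\emph{Right wall.} By reversal, $x_N\sim\m_{\beta_N+v}$ is independent of the other variables, and we replace it in the same way.

Now start \eqref{eq:rec} from the row $m=-K$ with the prescribed law, and subtract $h(0,0)$. Any finite initial segment of a path above this row is reached in finitely many moves, using no weight above the path. The resulting laws are consistent in $K$, so Kolmogorov's theorem gives the field. Uniqueness holds because a row and the weights above it determine all increments above it.
\end{proof}

\subsection{The partition function in continuous time}
For $u,v>0$,
\begin{equation}\label{eq:spectral}
Z^{u,v}(t)=\frac1{2\pi\gamma(u+v)}\int\Big|\frac{\gamma(u+iy)\gamma(v+iy)}{\gamma(2iy)}\Big|^2e^{t\Lambda(iy)}\dd y,
\end{equation}
where $y$ runs over $(0,\pi)$ for GLPP and over $(0,\infty)$ for the polymer. The Brownian formula is due to Donati-Martin, Matsumoto and Yor. It is recorded in this normalization in \cite[Section 1.2]{O}; see also \cite{BLD,BKWW}.

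For the random walk, summing a geometric series gives
\[
\gamma(u+v)Z^{u,v}(t)=\sum_{\ell\geq0}e^{-u\ell}\,\EE\big[e^{-v(\ell-D(t))};M(t)\leq\ell\big].
\]
The walk killed at $-1$ has kernel $\frac2\pi\int_0^\pi\sin((\ell+1)y)\sin((\ell'+1)y)e^{t\Lambda(iy)}\dd y$. Since $\sum_{\ell\geq0} e^{-u\ell}\sin((\ell+1)y)=|\gamma(u+iy)|^2\sin y$, we obtain \eqref{eq:spectral}.

We add four entries to the dictionary.
\[
\begin{array}{l|c|c}
 & \text{GLPP} & \text{log-gamma}\\ \hline
\theta^\sharp & \infty & \theta+1\\
\iota(x) & \mathbf 1_{x=0} & e^{-x}\\
b(\theta)=\int\iota\,\dd\m_\theta & 1-e^{-\theta} & \theta\\
\kappa & e^v-e^{-u} & u+v
\end{array}
\]
We read $e^{-\infty\cdot x}$ as $\mathbf 1_{x=0}$ and put $\gamma(\infty)=1$. Then $e^{-\theta^\sharp x}=\iota(x)e^{-\theta x}$ and $b(\theta)=\gamma(\theta^\sharp)/\gamma(\theta)$. Note that $\kappa$ has the sign of $u+v$.

\begin{lemma}\label{lem:W}
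For all $u,v\in\RR$ and $t>0$,
\begin{equation}\label{eq:contig}
\frac{\dd}{\dd t}\Big(e^{-t\Lambda(v)}Z^{u,v}(t)\Big)=-\kappa\,e^{-t\Lambda(v)}Z^{u,v^\sharp}(t).
\end{equation}
The function $W$ is increasing if $u+v<0$ and completely monotone if $u+v\geq0$. Moreover, \eqref{eq:Wasymp} holds.
\end{lemma}

\begin{proof}
Let $\EE^v$ refer to the tilt by $e^{vD(t)-t\Lambda(v)}$. Under it, $D$ has drift $2v$ in the Brownian case, and jumps by $\pm1$ at rates $e^{\pm v}$ in the other. We have
\[
e^{-t\Lambda(v)}Z^{u,v}(t)=\EE^v\big[e^{-(u+v)M(t)}\big].
\]
In the Brownian case $\frac{\dd}{\dd t}M=\iota(R)$. In the other case $M$ jumps by one at rate $e^v\iota(R)$. This gives \eqref{eq:contig}, since $\sup_{s\leq t}|D(s)|$ has all exponential moments.

By symmetry assume $v\leq u$. If $u+v<0$, then $w=v$ and \eqref{eq:contig} shows that $W$ increases. If $u+v=0$, then $W\equiv1$. If $v>0$, complete monotonicity follows from \eqref{eq:spectral}, because $\Lambda(iy)\leq0$. If $v\leq0<u+v$, put $w'=\min\{0,v^\sharp\}$. Then
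\[
-W'(t)=\kappa\,e^{-t(\Lambda(v)-\Lambda(w'))}W^{u,v^\sharp}(t),\qquad\Lambda(v)\geq\Lambda(w').
\]
By induction on the number of shifts needed to make $v$ positive, $-W'$ is completely monotone. So is $W$, since $W\geq0$. Here and below, the property passes to an infinite GLPP parameter by a pointwise limit.

We turn to \eqref{eq:Wasymp}. For $v>0$, apply Laplace's method to \eqref{eq:spectral}, using $|\gamma(2iy)|^{-2}\sim4y^2$ as $y\to0$. The formula extends to $v=0<u$ by dominated convergence, and there we use $|\gamma(iy)/\gamma(2iy)|^2\to4$.

If $v<\min\{0,u\}$, then $M(\infty)\sim\m_{-2v}$ under $\EE^v$. This is gambler's ruin for the walk and Dufresne's identity \cite{D} for Brownian motion. Monotone or dominated convergence gives $W(t)\to\gamma(u-v)/\gamma(-2v)$, also for $u=\infty$ in GLPP. Finally, if $u=v<0$, then $W'=\Lambda'(-u)W^{u,u^\sharp}$. By the previous case this tends to $\Lambda'(-u)/\gamma(-2u)$.
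\end{proof}

\subsection{Sampling at random times}
For $|\operatorname{Re}z|<\alpha$ and $z$ real or purely imaginary,
\begin{equation}\label{eq:laplace}
\EE\,e^{(\Lambda(z)-\Lambda(w))\sigma_\alpha}=\prod_{n\in J}\frac{\Lambda(\alpha+n)-\Lambda(w)}{\Lambda(\alpha+n)-\Lambda(z)}=\frac{\gamma(\alpha\pm z)}{\gamma(\alpha\pm w)}.
\end{equation}
For the polymer this is Euler's product for $\Gamma$. For GLPP it follows from $\Lambda(\alpha)-\Lambda(z)=e^\alpha/\gamma(\alpha\pm z)$.

The function $\tau$ is a decreasing bijection from $(|w|,\infty)$ onto $(0,\infty)$. Since $(\alpha+n)^2-w^2\geq n^2$ and $\pi^2/6<5/3$,
\begin{equation}\label{eq:tau}
0\leq\tau(\alpha)-1/q(\alpha)\leq c_0/3.
\end{equation}

Take $(T_i)$ independent of $D$, with $T_0=0$. Let $x_i$ and $y_i$ be the terminal values of $R$ and $M$ for the piece of path $D(T_{i-1}+s)-D(T_{i-1})$, $0\leq s\leq T_i-T_{i-1}$. The discrete functionals of these steps satisfy $D_k=D(T_k)$ and $M_k=M(T_k)$.

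\begin{proposition}\label{prop:embed}
For every measurable $\Phi\geq0$,
\[
\EE\big[e^{-\Lambda(w)T_N}\Phi((x_i,y_i)_{i\leq N})\big]=\int\Phi\,\dd\sQ_N.
\]
\end{proposition}

\begin{proof}
By independence of the pieces we may take $N=1$. Let $\sigma$ be the variable $\sigma_\alpha$ defined with $w=0$. Comparing Laplace transforms, the law of $\sigma_\alpha$ multiplied by $e^{-\Lambda(w)t}$ is $\gamma(\alpha)^2/\gamma(\alpha\pm w)$ times the law of $\sigma$. So it suffices to prove
\begin{equation}\label{eq:WH}
\big(R(\sigma),M(\sigma)\big)\sim\m_\alpha\otimes\m_\alpha.
\end{equation}

For GLPP, $\sigma$ is exponential of rate $\Lambda(\alpha)$. By the Wiener--Hopf factorization, $R(\sigma)$ and $M(\sigma)$ are independent, and they have the same law by symmetry. Optional stopping of $e^{\alpha D(t)-t\Lambda(\alpha)}$ gives $\PP(M(\sigma)\geq j)=e^{-\alpha j}$.

For the polymer, \eqref{eq:laplace} gives $\EE e^{-y^2\sigma}=|\Gamma(\alpha+iy)|^2/\Gamma(\alpha)^2$. For $u,v>0$, the total mass of the continuous dual Hahn weight \cite[Section 9.3]{KLS} is
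\[
\frac1{2\pi}\int_0^\infty\Big|\frac{\Gamma(u+iy)\Gamma(v+iy)\Gamma(\alpha+iy)}{\Gamma(2iy)}\Big|^2\dd y=\Gamma(u+v)\Gamma(\alpha+u)\Gamma(\alpha+v).
\]
With \eqref{eq:spectral} and Tonelli's theorem, this yields
\[
\EE\,e^{-uM(\sigma)-vR(\sigma)}=\frac{\Gamma(\alpha+u)\Gamma(\alpha+v)}{\Gamma(\alpha)^2}\qquad\text{for all }u,v>0.
\]
A Laplace transform on an open set determines the law, so \eqref{eq:WH} follows.
\end{proof}

\subsection{A monotone Doob transform}
Put $R^\rho(t)=(\rho\oplus M(t))-D(t)$ and
\[
F_t(\rho)=\frac{e^{-t\Lambda(w)}}{\sN(\rho)}\,\EE\big[e^{-uD(t)-(u+v)R^\rho(t)}\big].
\]
Thus $F_t(-\infty)=W(t)$. For $\rho\in\bS$, the map $t\mapsto F_t(\rho)$ is continuous on $[0,\infty)$ by dominated convergence.

\begin{lemma}\label{lem:mono}
For each $t\geq0$, the function $F_t$ is strictly decreasing on $\bS$ if $u+v>0$, strictly increasing if $u+v<0$, and equal to $1$ if $u+v=0$. For $t>0$ it is monotone on $\bS\cup\{-\infty\}$. For $s>0$,
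\begin{equation}\label{eq:markov}
W(s+t)=\sE^*\big[F_t(R(s))\big].
\end{equation}
\end{lemma}

\begin{proof}
We first show that $e^{-t\Lambda(w)-uD(t)}\sN(R^\rho(t))$ is a martingale. This is clear if $u=w$, so let $u>w$.

For the polymer, $\sN(\rho)=\EE f(e^\rho\xi)$, where $f(y)=(1+y)^{-(u+w)}$ and $\xi$ has the gamma law of shape $u-w$. We have $yf'+(u+w)f=-f'$. Integration by parts against the gamma density gives $(\partial_\rho+u-w)\EE f'(e^\rho\xi)=\EE[\xi f'(e^\rho\xi)]$. Together these yield
\[
(\partial_\rho+u)^2\sN+e^{-\rho}\partial_\rho\sN=w^2\sN.
\]
Since $\dd R^\rho=e^{-R^\rho}\dd t-\dd D$, It\^o's formula gives a local martingale.

For GLPP, put $\sN(-1)=\sN(0)=1$. Conditioning on whether $\eta=0$ gives
\[
\sN(\rho+1)-e^{w-u}\sN(\rho)=(1-e^{w-u})e^{-(u+w)(\rho+1)},\qquad\rho\geq-1.
\]
Hence $e^u\sN(\rho+1)+e^{-u}\sN(\rho-1)=2\cosh(w)\sN(\rho)$ for $\rho\geq0$, which is the required generator identity.

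In both cases $\sN(\rho)\leq c(1+e^\rho)^c$ for some $c$. The local martingale is therefore dominated by an integrable variable on bounded time intervals, and is a martingale. This includes $\rho=-\infty$, by dominated convergence.

Tilting by the normalized martingale defines laws $\sP^*_\rho$, with $\sP^*_{-\infty}=\sP^*$. Under them, $R^\rho$ is a time-homogeneous diffusion or birth-death chain, and
\[
F_t(\rho)=\sE^*_\rho\big[g(R^\rho(t))\big],\qquad g(\rho)=e^{-(u+v)\rho}/\sN(\rho).
\]
The Markov property gives \eqref{eq:markov}.

The function $g$ has the stated monotonicity. This is clear if $w=u$. If $w<u$, then
\[
1/g(\rho)=e^{(v-w)\rho}\,\EE\,e^{(u+w)(\rho\sqcap\eta)}.
\]
The claim follows because $\eta$ is unbounded above and either $w=v$, or $w=0$ with $u,v>0$.

Now run independent copies from $\rho<\rho'$ in $\bS$, and let them move together once they meet. They cannot cross without meeting. With positive probability they have not met by time $t$, since this is so when both driving paths stay close enough to $0$. Hence $F_t$ inherits strict monotonicity from $g$. Finally, $F_t(-\infty)$ equals $F_t(0)$ for GLPP and $\lim_{\rho\to-\infty}F_t(\rho)$ for the polymer.
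\end{proof}

In the fan region $F_t(\rho)\leq W(t)$. In the shock region, \eqref{eq:markov} gives $F_t(\rho)\leq W(t+1)/\sP^*(R(1)\geq\rho)$, and the denominator is positive. Thus, for $u+v\neq0$,
\begin{equation}\label{eq:Fbound}
F_t(\rho)\leq C_\rho(1+t)^\chi,\qquad\rho\in\bS,\ t\geq0.
\end{equation}

By \eqref{eq:KQ} and Proposition \ref{prop:embed},
\begin{equation}\label{eq:KF}
K_N(\rho)=\sN(\rho)\,\EE\big[F_{T_N}(\rho)\big]\prod_{i=1}^N\varrho(\alpha_i),\qquad K_N=\EE\big[W(T_N)\big]\prod_{i=1}^N\varrho(\alpha_i).
\end{equation}
These quantities are finite. In the shock region this follows from \eqref{eq:Fbound}. In the fan region it holds because $W$ decreases and $K_1=1$.

\begin{proposition}\label{prop:density}
Let $1\leq k<N$, $T=T_N-T_k$ and $G(\rho)=\EE F_T(\rho)$. Then
\[
\frac{\dd\PP_N|_k}{\dd\HY|_k}=\frac{G(R_k)}{\EE W(T_N)}.
\]
This density is at most $\EE W(T)/\EE W(T_N)$ in the fan region, and at least that number in the shock region.
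\end{proposition}

\begin{proof}
Integrate steps $k+1,\dots,N$ out of $e^{-uD_N-(u+v)R_N}\sQ_N$. By \eqref{eq:cut} and Proposition \ref{prop:embed}, the result is $e^{-uD_k}\sN(R_k)G(R_k)\sQ_k$. Its total mass is $\EE W(T_N)$. Now apply Lemmas \ref{lem:girsanov} and \ref{lem:mono}.
\end{proof}

\section{Hariya--Yor theorem for inhomogeneous models}\label{sec:main}

By a \emph{clock} $T$ we mean either a finite nonempty sum of independent variables $\sigma_{\alpha_i}$, or a positive constant. In the first case $t^{(j)}$ and $t^\star$ are the corresponding sums of the $\tau(\alpha_i)$, with $t^{(0)}=\EE T$. In the second case they all equal $T$. We estimate $\EE W(T+s)/\EE W(T)$ for $s\geq0$.

\subsection{The shock region}
Let $\mathcal C$ be the class of functions that vanish on $(-\infty,0]$ and are nonnegative, nondecreasing and concave on $(0,\infty)$.

\begin{lemma}\label{lem:mixture}
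Let $u+v<0$. On $(0,\infty)$, the function $W$ is an integral, against a positive measure, of functions $t\mapsto\EE\phi(t-\zeta)$. Here $\phi\in\mathcal C$, and $\zeta$ is a finite, possibly empty, sum of independent exponential variables with $\EE\zeta\leq c_0$.
\end{lemma}

\begin{proof}
Assume $v\leq u$, so that $w=v$, and put $p=-(u+v)$. For GLPP, and for the polymer with $p\leq1$, we have $u+v^\sharp\geq0$. By Lemma \ref{lem:W}, $W'=|\kappa|e^{-t\Lambda(v)}Z^{u,v^\sharp}$ is then completely monotone. So we can take $\phi=W$ and $\zeta=0$.

Consider the polymer with $p>1$, and let $n=\lceil p\rceil-1\geq1$. Put
\[
f_j(t)=e^{-v^2t}Z^{u+j,v+1}(t),\qquad\lambda_j=v^2-(u+j)^2=(p-j)(u-v+j).
\]
By \eqref{eq:contig} and its version with the two parameters exchanged,
\[
W'=pf_0,\qquad f_j'+\lambda_jf_j=(p-j-1)f_{j+1}\quad(0\leq j<n).
\]
The functions $W,f_0,\dots,f_{n-1}$ vanish at $0+$, because each involves a positive power of $\int_0^te^{D(s)}\dd s$. Writing $e_\lambda(t)=e^{-\lambda t}\mathbf 1_{t>0}$, we conclude that $W$ is a positive multiple of
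\[
(e_0*e_{\lambda_0})*e_{\lambda_1}*\dots*e_{\lambda_{n-1}}*f_n.
\]

Since $\lambda_0\geq0$, the function $\phi=e_0*e_{\lambda_0}$ lies in $\mathcal C$. For $1\leq j<n$ we have $\lambda_j\geq j(n-j)\geq n-1$, so $\sum_{j=1}^{n-1}1/\lambda_j\leq1$.

Finally, $f_n(t)=e^{-(v^2-w'^2)t}W^{u+n,v+1}(t)$ with $w'=\min\{0,v+1\}$. The last factor is completely monotone, as $u+n+v+1\geq0$. Also $v<-1/2$, which gives $v^2-w'^2\geq1/4$. By Bernstein's theorem, $f_n$ is a mixture of functions $e_\lambda$ with $\lambda\geq1/4$. Each component therefore has a delay of mean at most $1+4=5$.
\end{proof}

\begin{proposition}\label{prop:shock}
If $u+v<0$ and $T$ is a clock with $\EE T>c_0$, then
\[
1\leq\frac{\EE W(T+s)}{\EE W(T)}\leq1+\frac s{\EE T-c_0}.
\]
\end{proposition}

\begin{proof}
The lower bound holds because $W$ increases. Take $\zeta$ as in Lemma \ref{lem:mixture}, independent of $T$, and put $V=T-\zeta$. Then $\EE V\geq\EE T-c_0>0$, so it suffices to show
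\begin{equation}\label{eq:concave}
\EE\phi(V+s)\leq(1+s/\EE V)\,\EE\phi(V),\qquad\phi\in\mathcal C.
\end{equation}
Every $\phi\in\mathcal C$ is a mixture of the functions $\phi_c(t)=\min\{t_+,c\}$, $c>0$, and of the monotone limits $t_+=\lim_{c\to\infty}\phi_c$ and $\mathbf 1_{t>0}=\lim_{c\to0}\phi_c/c$. We may thus take $\phi=\phi_c$.

The function $\Psi(s)=\EE(V+s)_+$ is log-concave. Indeed, it is a pointwise limit of convolutions of a translate of $s_+$ with exponential and reflected exponential densities, and convolution preserves log-concavity \cite{P}. Hence
\[
\frac{\EE\phi_c(V+s)}{\Psi(s)}=1-\frac{\Psi(s-c)}{\Psi(s)}
\]
is nonincreasing in $s\geq0$. Since $\Psi(s)\leq\Psi(0)+s$ and $\Psi(0)\geq\EE V$, we obtain \eqref{eq:concave}.
\end{proof}

\subsection{The fan region}
Let $u+v>0$. By Lemma \ref{lem:W}, $W(t)=\int e^{-\lambda t}\mu(\dd\lambda)$ for a positive measure $\mu$ on $[0,\infty)$. For a clock $T$, define a probability measure and its mean by
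\[
\nu_T(\dd\lambda)=\frac{\EE[e^{-\lambda T}]\,\mu(\dd\lambda)}{\EE W(T)},\qquad\bar\lambda(T)=\int\lambda\,\nu_T(\dd\lambda).
\]
Then
\begin{equation}\label{eq:fanratio}
1\geq\frac{\EE W(T+s)}{\EE W(T)}=\int e^{-\lambda s}\nu_T(\dd\lambda)\geq1-s\bar\lambda(T).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $d\geq1$ and let $T$ be a clock with $t^{(d-1)}>0$. Define the label $\beta$ by $d\,\tau(\beta)=t^{(d-1)}$, and let $S$ be the sum of $d$ independent copies of $\sigma_\beta$. Then $\EE e^{-\lambda T}/\EE e^{-\lambda S}$ is nonincreasing in $\lambda\geq0$. In particular $\bar\lambda(T)\leq\bar\lambda(S)$.
\end{lemma}

\begin{proof}
Put
\[
\tau_\lambda(\alpha)=-\partial_\lambda\log\EE e^{-\lambda\sigma_\alpha}=\sum_{n\in J}\frac1{q(\alpha+n)+\lambda}.
\]
If $T$ is constant, the first claim follows from $\tau_\lambda\leq\tau$. Otherwise we must show that $\sum_i\tau_\lambda(\alpha_i)\geq d\,\tau_\lambda(\beta)$.

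The ratio $\tau_\lambda(\alpha)/\tau(\alpha)$ is the average of $q(\alpha+n)/(q(\alpha+n)+\lambda)$ under weights proportional to $1/q(\alpha+n)$. The averaged quantity is nondecreasing in $\alpha$ and in $n$. For the polymer, $q(x)=(x-w)(x+w)$ is log-concave on $(|w|,\infty)$, so the weights increase with $\alpha$ in likelihood ratio order. For GLPP there is only one term. In both cases the ratio is nondecreasing in $\alpha$.

Use this for $\alpha\geq\beta$, and the monotonicity of $\tau_\lambda$ for $\alpha\leq\beta$, to obtain
\[
\tau_\lambda(\alpha)\geq\min\{\tau(\alpha),\tau(\beta)\}\,\frac{\tau_\lambda(\beta)}{\tau(\beta)}.
\]
It remains to check that $\sum_i\min\{\tau(\alpha_i),\tau(\beta)\}\geq d\,\tau(\beta)$. This is clear if at least $d$ of the $\tau(\alpha_i)$ exceed $\tau(\beta)$. If not, the terms other than the $d-1$ largest are not truncated, and they sum to $d\,\tau(\beta)$.

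The last claim holds because $\nu_T$ has a nonincreasing density with respect to $\nu_S$.
\end{proof}

\begin{proposition}\label{prop:fan}
Let $u+v>0$ and let $T$ be a clock.
\begin{enumerate}
\item[(a)] If $t^{(2)}>c_0$, then $\bar\lambda(T)\leq9/(t^{(2)}-c_0)$.
\item[(b)] For fixed $u,v$, we have $\bar\lambda(T)\to0$ as $t^\star\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\beta$ and $S$ from Lemma \ref{lem:compare}. Let $\EE_d$ refer to the measure $\PP_d$ with all $d$ labels equal to $\beta$.

Deleting the term $n=0$ from one copy of $\sigma_\beta$ turns it into $\sigma_{\beta^\sharp}$, where $\sigma_\infty=0$. This multiplies $\EE e^{-\lambda S}$ by $1+\lambda/q(\beta)$. On the other hand, changing the $j$th label to $\beta^\sharp$ multiplies $\sQ_d$ by $\iota(x_j)\iota(y_j)/(b(\beta+w)b(\beta-w))$. Proposition \ref{prop:embed}, which holds trivially for a GLPP step of label $\infty$, therefore gives
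\begin{equation}\label{eq:mean}
1+\frac{\bar\lambda(S)}{q(\beta)}=\frac{\EE_d[\iota(x_j)\iota(y_j)]}{b(\beta+w)\,b(\beta-w)},\qquad1\leq j\leq d.
\end{equation}
The functionals $M_d,R_d$ depend only on $y_1$, $x_d$ and the differences $y_{i+1}-x_i$. By Lemma \ref{lem:split}, the variables $x_i\sqcap y_{i+1}$, $1\leq i<d$, are thus independent with law $\m_{2\beta}$ under $\PP_d$. We also use that $\iota$ is nonincreasing, that $b$ is increasing, and that $b(2\beta)\leq2b(\beta)$.

(a) Take $d=3$ and $j=2$. We claim that the right side of \eqref{eq:mean} is at most $4$. If $w=0$, then
\[
\EE_3[\iota(x_2)\iota(y_2)]\leq\EE_3[\iota(x_2\sqcap y_3)\,\iota(x_1\sqcap y_2)]=b(2\beta)^2\leq4b(\beta)^2.
\]
Suppose $w=v$. Given the other variables, the law of $x_2$ is $\m_{\beta+v}$ tilted by $e^{-(u+v)M_3}$, which is a nondecreasing function of $x_2$. So the conditional mean of $\iota(x_2)$ is at most $b(\beta+v)$. Also $\EE_3\iota(y_2)\leq b(2\beta)\leq2b(\beta-v)$, and the claim follows. The case $w=u$ follows by reversal.

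Hence $\bar\lambda(T)\leq\bar\lambda(S)\leq3q(\beta)$. By \eqref{eq:tau}, $q(\beta)\leq3/(t^{(2)}-c_0)$.

(b) The quotient $q(\beta)/(b(\beta+w)b(\beta-w))$ equals $e^\beta$ for GLPP and $1$ for the polymer. So \eqref{eq:mean} gives $\bar\lambda(T)\leq e^\beta\,\EE_d[\iota(x_1)\iota(y_1)]$.

If $\min\{u,v\}\leq0$, take $d=1$. The expectation is $b(\beta+u)b(\beta+v)$. If $u,v>0$, take $d=2$. Since $y_1\sim\m_{\beta+u}$ is independent of the rest, the expectation is at most $b(\beta+u)b(2\beta)$. In both cases $t^\star\to\infty$ forces $\beta\to|w|$, and the bound tends to zero.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If $u+v=0$, then $F_t\equiv1$ and all claims are immediate. Let $T=T_N-T_k$, which is independent of $T_k$.

For (b) we may assume $\varepsilon<1$, that is, $\EE T>c_0$. Apply Proposition \ref{prop:shock} with $s=T_k$ and average over $T_k$. This gives $\EE W(T)/\EE W(T_N)\geq1-\varepsilon$, and Proposition \ref{prop:density} proves (b). It also proves (a) in the shock region, since $t_N^{(2)}\leq t_N$.

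For (a) in the fan region, put $A=t_N^{(2)}-c_0$. We may assume $10t_k<A$. The clock $T$ has $t^{(2)}\geq t_N^{(2)}-t_k$. By \eqref{eq:fanratio} and Proposition \ref{prop:fan}(a),
\[
\frac{\EE W(T_N)}{\EE W(T)}\geq1-\frac{9t_k}{A-t_k}\geq1-\frac{10t_k}A.
\]
Proposition \ref{prop:density} gives $\HY|_k\geq(1-10t_k/A)\PP_N|_k$, which proves (a).

By \eqref{eq:KF}, the ratio in (c) is $\EE W(T_N)/W(t_N)$. Let $\Sigma^2=\operatorname{Var}T_N$, so that $\Sigma^2\leq\sum_i\tau(\alpha_i)^2$.

In the shock region, $W$ increases. By Proposition \ref{prop:shock} for constant clocks, $W(t)/(t-c_0)$ is nonincreasing for $t>c_0$. Therefore $|W(t)/W(t_N)-1|\leq|t-t_N|/(t_N-c_0)$ for all $t>0$. The ratio is thus within $\Sigma/(t_N-c_0)\leq\delta$ of $1$.

In the fan region, let $\theta_j$ be the means of the exponential summands of $T_N$. Since $e^{-x^2/2}\leq(1+x)e^{-x}\leq1$ for $x\geq0$,
\[
1\geq\frac{e^{-\lambda t_N}}{\EE e^{-\lambda T_N}}=\prod_j(1+\theta_j\lambda)e^{-\theta_j\lambda}\geq e^{-\Sigma^2\lambda^2/2}\geq1-\Sigma\lambda.
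\]
Integrating against $\nu_{T_N}$ gives $1\geq W(t_N)/\EE W(T_N)\geq1-\Sigma\bar\lambda(T_N)\geq1-\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KPZ}]
For $x<L$, the density of $\sP_L$ with respect to $\sP^*$ on $[0,x]$ is $F_{L-x}(R(x))/W(L)$. Repeat the proofs of (a) and (b) with the constant clock $L-x$ and the shift $s=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
\emph{Sufficiency.} Assume (i). It is unaffected by deleting finitely many fixed labels. Fix $k\geq0$ and let $T=T_N-T_k$. By Proposition \ref{prop:shock}, or by \eqref{eq:fanratio} and Proposition \ref{prop:fan}(b), there are $\varepsilon_N\to0$ such that
\begin{equation}\label{eq:slow}
\Big|\frac{\EE W(T+s)}{\EE W(T)}-1\Big|\leq s\,\varepsilon_N\qquad\text{for all }s\geq0.
\end{equation}
Averaging over $s=T_k$ and using Proposition \ref{prop:density}, we get $\|\PP_N|_k-\HY|_k\|\leq t_k\varepsilon_N$ for large $N$. This proves (iii), in total variation.

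Next, consider the triangle $\{-K\leq m\leq n\leq K\}$. On it, the field is a function of the first $2K$ increments along row $-K$ and of independent weights. For large $N$ these weights have the same law in the two models. So the distance between the two fields on the triangle is at most the distance between the $2K$-step marginals of $\PP_N$ and $\HY$, with labels starting at $\alpha_{-K+1}$. A cyclic shift of the labels does not change $t_N^\star$. Hence this distance tends to zero, which proves (iv).

For (ii), take $k=0$ and $G_N(\rho)=\EE F_{T_N}(\rho)$. By Lemma \ref{lem:mono}, the function $G_N(\rho)-G_N(-\infty)$ has constant sign and nondecreasing modulus. So \eqref{eq:markov} and \eqref{eq:slow} with $s=1$ give
\[
\Big|\frac{G_N(\rho)}{\EE W(T_N)}-1\Big|\leq\frac{\varepsilon_N}{\sP^*(R(1)\geq\rho)}\longrightarrow0.
\]
By \eqref{eq:KF}, it remains to show that $\EE W(T_N)\sim C\,\EE T_N^\chi$. For fixed $s$, \eqref{eq:slow} gives $\EE W(T_N)\sim\EE W(T_N+s)$. By \eqref{eq:Wasymp}, the ratio $\EE W(T_N+s)/\EE(T_N+s)^\chi$ tends to $C$ as $s\to\infty$, uniformly in $N$. It thus suffices to prove that $\EE(T_N+s)^\chi\sim\EE T_N^\chi$ for fixed $s$.

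This is clear for $\chi\in\{0,1\}$. For $\chi<0$, the quotient $\EE(T_N+s)^\chi/\EE T_N^\chi$ is the mean of $e^{-\lambda s}$ under the probability measure proportional to $\EE[e^{-\lambda T_N}]\lambda^{-\chi-1}\dd\lambda$. Apply Lemma \ref{lem:compare} with $d=\frac12-\chi\in\{1,2\}$, for which $t^{(d-1)}=t_N^\star$. It implies that $\EE[e^{-\lambda T_N}](1+\lambda/q(\beta))^d$ is nonincreasing. Our measure is therefore stochastically smaller than the one proportional to
\[
(1+\lambda/q(\beta))^{-d}\lambda^{-\chi-1}\dd\lambda.
\]
The latter is a fixed probability law dilated by $q(\beta)$, and $q(\beta)\to0$. This proves (ii).

\smallskip
\emph{Necessity.} Let $G_N(\rho)=\EE F_T(\rho)$, where $T=T_N$ if we assume (ii), and $T=T_N-T_1$ if we assume (iii) or (iv). We claim that
\begin{equation}\label{eq:flat}
G_N(1)/G_N(0)\longrightarrow1.
\end{equation}
Under (ii), this follows from \eqref{eq:KF}. Under (iii) or (iv), the law of $x_1=h_N(1,0)$ converges weakly to its law under $\HY$, which is equivalent to $\m$. Since $R_1=x_1$, the relative density is the monotone function $G_N/\EE W(T_N)$. For GLPP it clearly tends to $1$ pointwise. For the polymer, its value at $\rho$ lies between its averages over $[\rho-1,\rho]$ and $[\rho,\rho+1]$ under the limit law, and both tend to $1$. This proves \eqref{eq:flat}.

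Put $\Delta(t)=|F_t(1)-F_t(0)|$. By Lemma \ref{lem:mono}, $\Delta$ is continuous and positive on $[0,\infty)$, and $|G_N(1)-G_N(0)|=\EE\Delta(T)$. Suppose that (i) fails. Along a subsequence, one of two cases occurs.

In the first case, $\EE T\leq A$ for a constant $A$. Then $\EE\Delta(T)\geq\frac12\min_{[0,2A]}\Delta$, while $G_N(0)$ is bounded by \eqref{eq:Fbound}. This contradicts \eqref{eq:flat}.

In the second case, $u,v>0$ and $t_N\to\infty$, while $t_N^{(1)}$ stays bounded. By \eqref{eq:tau} we can write $T=\theta E+T'$, where $E$ is a standard exponential independent of $T'$, $\theta\to\infty$, and $\EE T'\leq A$. The density of $T$ is at most $1/\theta$. Hence
\[
G_N(0)\leq\frac1\theta\int_0^\infty F_t(0)\,\dd t,\qquad\EE\Delta(T)\geq\frac{1-e^{-1/\theta}}2\min_{[0,2A+1]}\Delta.
\]
The integral is finite by \eqref{eq:Fbound}, because $\chi=-3/2$. This again contradicts \eqref{eq:flat}.
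\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:series}]
A divergent series of positive terms can be split into two divergent subseries. So each of $t_N\to\infty$ and $t_N^{(1)}\to\infty$ is equivalent to $\sum_i\tau(\alpha_i)=\infty$. This series and the one in the statement both diverge unless $\alpha_i\to\infty$ as $|i|\to\infty$. As $\alpha\to\infty$, we have $\tau(\alpha)\sim e^{-\alpha}$ for GLPP and $\tau(\alpha)\sim1/\alpha$ for the polymer.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The upper bound is Theorem \ref{thm:uniform}(b). Since $w=u$, the variables $x_i\sim\m_{\alpha_i-u}$ and $y_i\sim\m_{\alpha_i+u}$ are independent under $\HY$. By \eqref{eq:laplace} at $z=0$,
\[
\EE e^{u(y_i-x_i)}=\frac{\gamma(\alpha_i)^2}{\gamma(\alpha_i\pm u)}\leq\frac1{1+\Lambda(u)\tau(\alpha_i)}\leq e^{-c\tau(\alpha_i)},
\]
where $c>0$ depends only on $u$ and $\alpha_0$. Thus $\HY(D_k\leq D_j)\leq e^{-c(t_k-t_j)}$ for $j<k$.

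We may assume that $t_k$ exceeds a large multiple of $\log t_N$. Choose $j<k$ with $0\leq t_k-t_j-c^{-1}\log t_N\leq\tau(\alpha_0)$. Then $t_j>c_0$ and $\HY(D_k<D_j)\leq1/t_N$.

Reversal changes the sign of each $y_i-x_i$. So under the half-space measure of the reversed system, the event corresponding to $\{D_k<D_j\}$ has probability at least $1-1/t_N$. Applying Theorem \ref{thm:uniform}(b) to the first $N-j$ reversed steps, we get
\[
\PP_N(D_k<D_j)\geq\frac{t_j-c_0}{t_N-c_0}\Big(1-\frac1{t_N}\Big)=\frac{t_k}{t_N}-O\Big(\frac{\log t_N}{t_N}\Big).
\]
Subtracting the two probabilities gives the lower bound.
\end{proof}

\begin{thebibliography}{BKWW}

\bibitem[B]{B} G.~Barraquand, \emph{Integral formulas for two-layer Schur and Whittaker processes}, arXiv:2409.08927.

\bibitem[BC]{BC} G.~Barraquand and I.~Corwin, \emph{Stationary measures for the log-gamma polymer and KPZ equation in half-space}, Ann. Probab. 51 (2023).

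\bibitem[BCY]{BCY} G.~Barraquand, I.~Corwin and Z.~Yang, \emph{Stationary measures for integrable polymers on a strip}, Invent. Math. 237 (2024).

\bibitem[BLD]{BLD} G.~Barraquand and P.~Le Doussal, \emph{Steady state of the KPZ equation on an interval and Liouville quantum mechanics}, Europhys. Lett. 137 (2022).

\bibitem[BPY]{BPY} P.~Biane, J.~Pitman and M.~Yor, \emph{Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions}, Bull. Amer. Math. Soc. 38 (2001).

\bibitem[BKWW]{BKWW} W.~Bryc, A.~Kuznetsov, Y.~Wang and J.~Weso{\l}owski, \emph{Markov processes related to the stationary measure for the open KPZ equation}, Probab. Theory Related Fields 185 (2023).

\bibitem[BW]{BW} W.~Bryc and J.~Weso{\l}owski, \emph{Stationary measures for log-gamma polymer on a strip and in half-space}, arXiv:2607.17030.

\bibitem[CK]{CK} I.~Corwin and A.~Knizel, \emph{Stationary measure for the open KPZ equation}, Comm. Pure Appl. Math. 77 (2024).

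\bibitem[DF]{DF} P.~Diaconis and D.~Freedman, \emph{A dozen de Finetti-style results in search of a theory}, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987).

\bibitem[DMY]{DMY} C.~Donati-Martin, H.~Matsumoto and M.~Yor, \emph{Some absolute continuity relationships for certain anticipative transformations of geometric Brownian motions}, Publ. Res. Inst. Math. Sci. 37 (2001).

\bibitem[D]{D} D.~Dufresne, \emph{The distribution of a perpetuity, with applications to risk theory and pension funding}, Scand. Actuar. J. (1990).

\bibitem[DGR]{DGR} A.~Dunlap, Y.~Gu and T.~Rosati, \emph{Invariant measures for the open KPZ equation: an analytic perspective}, preprint.

\bibitem[HY]{HY} Y.~Hariya and M.~Yor, \emph{Limiting distributions associated with moments of exponential Brownian functionals}, Studia Sci. Math. Hungar. 41 (2004).

\bibitem[KLS]{KLS} R.~Koekoek, P.~Lesky and R.~Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.

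\bibitem[NS]{NS} E.~Nestoridi and D.~Schmid, \emph{Approximating the stationary distribution of the ASEP with open boundaries}, arXiv:2307.13577.

\bibitem[O]{O} Z.~Ouyang, \emph{Exponential functionals of two random walks and stationary measures of discrete growth processes}, arXiv:2610.19673.

\bibitem[P]{P} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973).

\bibitem[SY]{SY} D.~Schmid and Z.~Yang, \emph{Sharp approximations for the stationary measures of the open ASEP I, II, III}, arXiv:2610.37639, 2610.37636, 2610.37620.

\bibitem[S]{S} T.~Sepp\"al\"ainen, \emph{Scaling for a one-dimensional directed polymer with boundary conditions}, Ann. Probab. 40 (2012).

\bibitem[X]{Xu} W.~Xu, \emph{Asymptotics for exponential functionals of random walks}, arXiv:2201.02975.

\bibitem[Y]{Y} Z.~Yang, \emph{Limits of open ASEP stationary measures near a boundary}, arXiv:2402.13675.

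\end{thebibliography}
\end{document}
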